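\documentclass[a4paper]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fin}{\mathrm{Fin}}
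\newcommand{\Catoo}{\mathrm{Cat}_\infty}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\smAlg}{\mathrm{Alg}^{\amalg}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Bispan}{\mathrm{Span}_2^{\times}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Fam}{\mathrm{Fam}(\Delta)}

\title{Cuts, lax algebras and the $2$-Segal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penney proved that the object of $1$-simplices of a simplicial object is a \emph{lax algebra} in the $(\infty,2)$-category of bispans, and that it is an algebra exactly when the simplicial object is \emph{$2$-Segal}.

We give a short proof, valid in every $\infty$-category with finite limits. Cutting finite linear orders in two produces a strictly natural family of pyramids of spans, whose squares need not be pullbacks. Forcing them to be pullbacks is an adjoint functor, and this adjoint supplies the whole lax structure. The $2$-Segal condition says that the squares were pullbacks to begin with.
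\end{abstract}

\tableofcontents

\section{Introduction}

Every simplicial object $X$ in an $\infty$-category $\cC$ with finite limits comes with two spans,
\begin{equation}\label{eq:product}
 X_1\times X_1 \xleftarrow{(d_2,d_0)} X_2 \xrightarrow{d_1} X_1
 \qquad\text{and}\qquad
 \ast \longleftarrow X_0 \xrightarrow{s_0} X_1 .
\end{equation}
The \emph{$2$-Segal conditions} of Dyckerhoff--Kapranov \cite{DK} and G\'alvez-Carrillo--Kock--Tonks \cite{GKT} make them the product and unit of a coherently associative algebra. Penney showed that the coherence data exist for arbitrary $X$, as non-invertible $2$-morphisms, and that the $2$-Segal conditions only serve to invert them. Our purpose is to give a simpler proof of his theorem (\cite{Penney} Theorem 2).

\begin{thmintro}\label{thm:intro}
Let $X$ be a simplicial object in an $\infty$-category $\cC$ with finite limits. The spans \eqref{eq:product} extend canonically to a lax algebra structure on $X_1$ in the symmetric monoidal $(\infty,2)$-category of bispans in $\cC$. This lax algebra is an algebra if and only if $X$ is $2$-Segal.
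\end{thmintro}

A lax algebra is a symmetric monoidal lax functor out of the category $\Alg$ of finite sets and maps with linearly ordered fibres. Ours will be a composite
\begin{equation}\label{eq:plan}
 \Un(\smAlg)\xrightarrow{\ \Un(\beta_X)\ }\Un(\cW)\xrightarrow{\ R\ }\Un(\cV)\xrightarrow{\ \Un(\iota)\ }\Un\bigl(\Bispan(\cC)\bigr),
\end{equation}
where $\Un$ denotes unstraightening. Here $\cW$ consists of all pyramids of spans, and $\cV\subset\cW$ of those whose squares are pullbacks. The map $\beta_X$ comes from a formula in finite posets, $R$ is right adjoint to the inclusion, and $\iota$ reads a morphism as a span with one identity leg. The two outer maps are strict, so all of the laxness is in $R$. Since $R$ is given by a universal property, it needs no coherence checks. The second half of the theorem then reduces to the pasting law for pullbacks.

The proof in \cite{Penney} constructs the lax functor one simplex at a time. It needs a strict model of the bispan category, an explicit description of its unstraightening together with a cofinality argument, a passage through bicategorical oplax functors and nabla sets, and a transfer from simplicial sets to $\cC$. None of these steps appears here. Apart from the definition of the bispan category, we use only basic facts on unstraightening, adjoints and Kan extensions from \cite{HTT}.

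We know of no other proof of the full statement, but there are several closely related results. Stern \cite{Stern} and G\"odicke \cite{Godicke} prove, by localisation arguments, that algebras in the $\infty$-category of spans are classified by $2$-Segal objects. That classification concerns strict algebras, and we do not reprove it. Haugseng constructs the strict algebra in \S2.6 of an early version of \cite{HauSym}, quoting a characterisation of the $2$-Segal condition from \cite{GKT}. Gal--Gal \cite{GalGal} obtain non-unital lax $A_\infty$-algebras from higher Segal objects with $X_0$ terminal. G\"odicke--Ho--Stern \cite{GHS} describe functors into higher categories of spans by barycentric subdivision, and announce applications to lax algebras.

The ingredients of \eqref{eq:plan} also have precedents. Encoding a simplicial object as a functor on a twisted arrow category goes back to (\cite{GKT} \S\S6--7), and is used in \cite{Penney} and \cite{Stern}. Our functor $\Cut$ is a direct description of Penney's $\overline{\alpha}$, and Lemma \ref{lem:segal} is a form of (\cite{GKT} 6.9). The simplicial $\infty$-category of all pyramids is Haugseng's \cite{HauSpans,HauSemi}. For ordinary categories, the link between twisted arrow categories and oplax functors into spans is due to Errington \cite{Errington}. That an adjoint of a strict map is lax is Kelly's doctrinal adjunction \cite{Kelly}. Our contribution is to apply this principle to the inclusion $\cV\subset\cW$, where it replaces the explicit construction of the lax functor.

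\paragraph{Outline.} Section \ref{sec:lax} recalls the definition of a lax algebra and proves a lemma on coreflections. Section \ref{sec:bispans} recalls the bispan category and constructs the last two maps of \eqref{eq:plan}. In Section \ref{sec:main} we construct the first map and prove Theorem \ref{thm:intro}.

\paragraph{Notational conventions.} Ordinary categories are regarded as $\infty$-categories. A map in $\Delta$ is \emph{inert} if it is the inclusion of a subinterval. We put
\[
 I=\Fin_*\times\Delta^\op
\]
and write $(S,n)$ for the object $(S\amalg\{*\},[n])$. A morphism $u=(f,\phi):(S,n)\to(T,m)$ thus consists of a pointed map $f$ and a monotone map $\phi:[m]\to[n]$. Its effect under a functor on $I$ is written $u_!$. The poset of subsets of $S$ is $\Pi(S)$, and $f$ induces $f^{-1}:\Pi(T)\to\Pi(S)$. Algebras and $2$-Segal objects are always unital.

\section{Lax functors and lax algebras}\label{sec:lax}

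Section \ref{sec:defs} fixes the definitions, which are those of (\cite{Penney} \S2). Section \ref{sec:corefl} contains the formal lemma from which the lax structure will come.

\subsection{Lax algebras via unstraightening}\label{sec:defs}

A symmetric monoidal $(\infty,2)$-category is a functor $\cB:I\to\Catoo$ which is Segal in both variables, and for which each $\cB(S,0)$ is a space and each $\cB(S,\bullet)^\simeq$ is complete. These conditions play no part in our arguments.

Any functor $\cB:I\to\Catoo$ classifies a cocartesian fibration $\Un(\cB)\to I$ (\cite{HTT} 3.2.0.1). For $x\in\cB(i)$ and $y\in\cB(j)$ one has
\begin{equation}\label{eq:maps}
 \Map_{\Un(\cB)}(x,y)\simeq\coprod_{u:i\to j}\Map_{\cB(j)}(u_!x,y)
\end{equation}
(\cite{HTT} 2.4.4.2), and a morphism is cocartesian exactly when the corresponding map $u_!x\to y$ is invertible.

\begin{defn}
Let $\cA,\cB:I\to\Catoo$. A \emph{symmetric monoidal lax functor} $\cA\rightsquigarrow\cB$ is a functor $\Un(\cA)\to\Un(\cB)$ over $I$ which preserves cocartesian morphisms over all $(f,\phi)$ with $\phi$ inert. It is a \emph{symmetric monoidal functor} if it preserves all cocartesian morphisms, that is, if it comes from a natural transformation.
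\end{defn}

The objects of $\Alg$ are finite sets, and a morphism is a map $p:A\to B$ with a linear order on each fibre. The fibres of a composite $qp$ are ordered lexicographically: $(qp)^{-1}(c)$ is the ordered sum of the $p^{-1}(b)$ over $b\in q^{-1}(c)$.

Let $\smAlg(S,n)$ be the groupoid of functors $\theta:\Pi(S)\times[n]\to\Alg$ for which each set $\theta(U,i)$ is the disjoint union of the $\theta(\{s\},i)$ over $s\in U$. Such a functor amounts to an $S$-indexed family of chains $[n]\to\Alg$, together with their disjoint unions. Precomposition with $f^{-1}\times\phi$ makes $\smAlg$ a functor on $I$.

\begin{defn}
A \emph{lax algebra} in $\cB$ is a symmetric monoidal lax functor $\smAlg\rightsquigarrow\cB$. It is an \emph{algebra} if it is a symmetric monoidal functor.
\end{defn}

In \cite{Penney} the groupoid $\smAlg(S,n)$ is replaced by its set of objects. Everything below applies verbatim to that version.

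\subsection{Unstraightening coreflections}\label{sec:corefl}

Let $\cE'\subset\cE$ be a full subcategory. A \emph{coreflection} of $w\in\cE$ is a morphism $\widehat w\to w$, with $\widehat w\in\cE'$, which induces an equivalence $\Map(v,\widehat w)\simeq\Map(v,w)$ for all $v\in\cE'$. If every object has one, then the inclusion has a right adjoint whose counit consists of the coreflections (\cite{HTT} 5.2.7.8). The next lemma is a special case of the theory of relative adjunctions (\cite{HA} \S7.3.2), and we prove it directly.

\begin{lem}\label{lem:corefl}
Let $\cW:I\to\Catoo$ be a functor and $\cV\subset\cW$ a levelwise full subfunctor. Suppose that every $w\in\cW(i)$ has a coreflection $\epsilon_w:\widehat w\to w$ into $\cV(i)$. Then the inclusion has a right adjoint $R:\Un(\cW)\to\Un(\cV)$ over $I$, with $Rw=\widehat w$. It sends a cocartesian morphism $w\to u_!w$ to a cocartesian morphism if and only if $u_!\epsilon_w$ is again a coreflection.
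\end{lem}

\begin{proof}
By \eqref{eq:maps}, $\Un(\cV)$ is a full subcategory of $\Un(\cW)$. If $v$ lies in $\cV$ then so does every $u_!v$, so \eqref{eq:maps} also shows that $\epsilon_w$ is a coreflection into $\Un(\cV)$. This gives $R$. The counit lies over identities of $I$, and hence makes $R$ a functor over $I$.

By naturality of the counit, the image of $w\to u_!w$ corresponds under \eqref{eq:maps} to the unique map $c:u_!\widehat w\to\widehat{u_!w}$ with $\epsilon_{u_!w}\circ c\simeq u_!\epsilon_w$. This map is invertible exactly when $u_!\epsilon_w$ is a coreflection.
\end{proof}

\section{Pyramids and bispans}\label{sec:bispans}

We recall pyramids in Section \ref{sec:pyr} and the bispan category in Section \ref{sec:bidef}. In Section \ref{sec:into} we show that every natural family of pyramids defines a lax functor into bispans.

\subsection{Cartesian pyramids}\label{sec:pyr}

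The \emph{twisted arrow category} $\Sigma^D$ of a category $D$ has the arrows of $D$ as objects. A morphism from $p'$ to $p$ is a factorisation $p'=hpg$. In particular $\Sigma^n:=\Sigma^{[n]}$ is the poset of intervals $[i;j]\subset[n]$ under reverse inclusion. Let $\Lambda^n\subset\Sigma^n$ be the full subposet of intervals with $j-i\le1$.

Let $\cE$ have finite limits. A \emph{pyramid} is a functor $F:\Sigma^n\to\cE$. Write $\widehat F$ for the right Kan extension of $F|_{\Lambda^n}$ and $\eta_F:F\to\widehat F$ for the unit. The unit is invertible on $\Lambda^n$, and for $i<j$ the pointwise formula reads
\begin{equation}\label{eq:hat}
 \widehat F[i;j]\simeq F[i;i+1]\times_{F[i+1;i+1]}\cdots\times_{F[j-1;j-1]}F[j-1;j].
\end{equation}
We call $F$ \emph{cartesian} if $\eta_F$ is invertible. By \eqref{eq:hat} and induction on $j-i$, this holds if and only if
\begin{equation}\label{eq:squares}
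 F[i;j]\longrightarrow F[i;k]\times_{F[k;k]}F[k;j]\quad\text{is invertible for all } i\le k\le j.
\end{equation}
Cartesian pyramids are therefore stable under finite limits, under restriction along maps in $\Delta$, and under functors which preserve finite limits.

\subsection{The bispan category}\label{sec:bidef}

The spaces $\Map^\cart(\Sigma^k,\cE)$ of cartesian pyramids form a complete Segal space. This defines the $\infty$-category $\Span(\cE)$, functorially in functors which preserve finite limits (\cite{Barwick} \S3; \cite{HauSpans} \S\S5, 8). Restriction along $\Sigma^k\to[k]^\op$, $[i;j]\mapsto j$, produces pyramids satisfying \eqref{eq:squares}, and so defines a natural functor
\[
 \iota:\cE^\op\to\Span(\cE),\qquad (g:y\to x)\ \mapsto\ \bigl(x\xleftarrow{\,g\,}y\xrightarrow{\,\id\,}y\bigr).
\]
Completeness says that a span is invertible exactly when both of its legs are. Hence $\iota$ is conservative.

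Now fix $\cC$ with finite limits. Let $\cC_S\simeq\cC^S$ be the $\infty$-category of functors $G:\Pi(S)^\op\to\cC$ which are \emph{cartesian}, in the sense that $G(U)\to\prod_{s\in U}G(\{s\})$ is invertible for all $U$. Finite limits in $\cC_S$ are pointwise, and precomposition with $f^{-1}$ defines a functor $f_!:\cC_S\to\cC_T$ which preserves them.

\begin{defn}[\cite{HauSpans}; \cite{Penney} \S3.2]
The symmetric monoidal $(\infty,2)$-category of \emph{bispans} is the functor $\Bispan(\cC):I\to\Catoo$ whose value at $(S,n)$ is the wide subcategory of
\[
 \Span\bigl(\Fun^\cart(\Sigma^n,\cC_S)\bigr)
\]
on the morphisms which become invertible on evaluation at each vertex $[i;i]$.
\end{defn}

A $k$-simplex of the displayed Segal space is a functor $\Pi(S)^\op\times\Sigma^n\times\Sigma^k\to\cC$ which is cartesian in each variable. This is the notion of cartesian functor in \cite{Penney}, because right Kan extension along a product of inclusions can be performed one factor at a time. Passing to the wide subcategory is the operation denoted $\mathcal U$ there.

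\subsection{Lax functors into bispans}\label{sec:into}

Let $\cW(S,n)$ be the \emph{opposite} of the wide subcategory of $\Fun(\Sigma^n,\cC_S)$ on the transformations which are invertible at each vertex. Let $\cV(S,n)\subset\cW(S,n)$ be the full subcategory of cartesian pyramids. These are functors on $I$, with $u_!F=f_!\circ F\circ\Sigma^\phi$. The functor $\iota$ restricts to a levelwise conservative natural transformation
\[
 \iota:\cV\to\Bispan(\cC).
\]

If $G$ is cartesian, then it is a right Kan extension from $\Lambda^n$. The space of transformations $F\to G$ is therefore the space of transformations $F|_{\Lambda^n}\to G|_{\Lambda^n}$, and invertibility at the vertices is a condition on the latter. It follows that a transformation $F\to F'$ with $F'$ cartesian, read as a morphism $F'\to F$ of $\cW(S,n)$, is a coreflection if it is invertible on $\Lambda^n$. In particular $\eta_F$ is a coreflection, and by uniqueness every coreflection is invertible on $\Lambda^n$. Lemma \ref{lem:corefl} now provides $R:\Un(\cW)\to\Un(\cV)$, with $RF=\widehat F$.

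\begin{prop}\label{prop:lax}
Let $\cA:I\to\Catoo$ be a functor and $\beta:\cA\to\cW$ a natural transformation. Then
\[
 L=\Un(\iota)\circ R\circ\Un(\beta)
\]
is a symmetric monoidal lax functor $\cA\rightsquigarrow\Bispan(\cC)$. It is a symmetric monoidal functor if and only if every pyramid $\beta(a)$ is cartesian.
\end{prop}

\begin{proof}
Let $a\in\cA(S,n)$, put $F=\beta(a)$, and let $u=(f,\phi):(S,n)\to(T,m)$. The functor $\Un(\beta)$ preserves cocartesian morphisms. The functor $\Un(\iota)$ preserves them, and also reflects them because $\iota$ is conservative. By Lemma \ref{lem:corefl}, $L$ thus sends $a\to u_!a$ to a cocartesian morphism exactly when $u_!\eta_F$ is invertible on $\Lambda^m$, that is, when
\begin{equation}\label{eq:criterion}
 f_!\eta_F\ \text{ is invertible at }[\phi(t);\phi(t')]\ \text{ for every }[t;t']\in\Lambda^m .
\end{equation}
If $\phi$ is inert then these intervals lie in $\Lambda^n$, so \eqref{eq:criterion} holds. If $F$ is cartesian then it holds for every $u$. Conversely, for $f=\id$ and the map $\phi:[1]\to[n]$ with values $i\le j$, it says that $\eta_F$ is invertible at $[i;j]$. So if it holds for every $u$, then $F$ is cartesian.
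\end{proof}

\section{The lax algebra of a simplicial object}\label{sec:main}

Fix $X:\Delta^\op\to\cC$. Section \ref{sec:cuts} attaches an object of $\cC$ to each morphism of $\Alg$. Section \ref{sec:constr} assembles these objects into pyramids, and Section \ref{sec:assoc} determines when the pyramids are cartesian.

\subsection{The poset of cuts}\label{sec:cuts}

Let $\Fam$ be the category of finite disjoint unions of non-empty finite linear orders, and monotone maps. We extend $X$ to $\Fam^\op$ by right Kan extension. For $K=\coprod_b[n_b]$, the category $\Delta_{/K}$ is the disjoint union of the categories $\Delta_{/[n_b]}$, each of which has a terminal object. The extension therefore exists, and $X(K)\simeq\prod_bX_{n_b}$.

A \emph{cut} of a morphism $p:A\to B$ of $\Alg$ is a pair $(b,J)$, where $b\in B$ and $J$ is a possibly empty initial segment of $p^{-1}(b)$. Ordering the cuts over each $b$ by inclusion gives an object
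\[
 \Cut(p)\cong\coprod_{b\in B}\bigl[\,|p^{-1}(b)|\,\bigr]
\]
of $\Fam$. For $q:B\to C$, let $q_{<b}$ be the set of elements preceding $b$ in its $q$-fibre. There are monotone maps
\begin{equation}\label{eq:cutmaps}
\begin{aligned}
 p^*&:\Cut(q)\to\Cut(qp), &\qquad (c,J)&\mapsto\bigl(c,\ p^{-1}(J)\bigr),\\
 q_*&:\Cut(p)\to\Cut(qp), &\qquad (b,J)&\mapsto\bigl(q(b),\ p^{-1}(q_{<b})\cup J\bigr).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cut}
These maps define a functor $\Cut:(\Sigma^{\Alg})^\op\to\Fam$.
\end{lem}

\begin{proof}
Identities act trivially. For composable $p,q,r$ we need
\[
 p^*q^*=(qp)^*,\qquad p^*r_*=r_*p^*,\qquad r_*q_*=(rq)_*
\]
as maps into $\Cut(rqp)$. The first two hold because preimages compose and preserve unions. The third follows from $(rq)_{<b}=q^{-1}(r_{<q(b)})\cup q_{<b}$, which is the definition of the lexicographic order.
\end{proof}

We abbreviate $X(\Cut(p))$ to $X(p)$, so that $X(\id_B)\simeq X_1^B$. Each $p:A\to B$ gives a span
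\begin{equation}\label{eq:span}
 X_1^A\longleftarrow X(p)\simeq\prod_{b\in B}X_{|p^{-1}(b)|}\longrightarrow X_1^B ,
\end{equation}
whose left leg takes the spine of each simplex and whose right leg takes its long edge. Each composable pair $A\xrightarrow{p}B\xrightarrow{q}C$ gives a square
\[
 Q(p,q):\qquad
 \vcenter{\xymatrix@R=1.2pc{X(qp)\ar[r]\ar[d] & X(q)\ar[d]\\ X(p)\ar[r] & X(\id_B).}}
\]

\begin{exam}
For $\{1<2\}\to\{1\}$ and $\emptyset\to\{1\}$, the spans \eqref{eq:span} are the product and unit of \eqref{eq:product}.
\end{exam}

\subsection{Construction of the lax algebra}\label{sec:constr}

For $\theta\in\smAlg(S,n)$ put
\[
 K_\theta(U,[i;j])=\Cut\bigl(\theta(U,i)\to\theta(U,j)\bigr).
\]
This is contravariant in $[i;j]\in\Sigma^n$ by Lemma \ref{lem:cut}. For $U\subset V$, the chain $\theta(V,-)$ is the disjoint union of $\theta(U,-)$ and $\theta(V\setminus U,-)$. The maps \eqref{eq:cutmaps} are computed fibre by fibre, so $K_\theta(V,-)$ is likewise the disjoint union of $K_\theta(U,-)$ and $K_\theta(V\setminus U,-)$. With these inclusions of summands, $K_\theta$ is a functor
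\[
 K_\theta:\Pi(S)\times(\Sigma^n)^\op\to\Fam .
\]
It is functorial in isomorphisms of $\theta$, and for $u=(f,\phi)$ the functor $K_{u_!\theta}$ is equal to the restriction of $K_\theta$ along $f^{-1}\times\Sigma^\phi$. So far only ordinary categories and strict equalities are involved.

As $X$ turns disjoint unions into products, $F_\theta=X\circ K_\theta^\op$ is a pyramid $\Sigma^n\to\cC_S$. Postcomposition with $X$ commutes with restriction, so $\theta\mapsto F_\theta$ is a natural transformation $\beta_X:\smAlg\to\cW$. We can now prove the first half of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:lax}
The composite $\alpha_X=\Un(\iota)\circ R\circ\Un(\beta_X)$ is a lax algebra in $\Bispan(\cC)$. It sends a finite set $A$ to $X_1^A$ and a morphism $p$ to the span \eqref{eq:span}. Its comparison $2$-morphism $\alpha_X(q)\circ\alpha_X(p)\Rightarrow\alpha_X(qp)$ is
\[
 X(p)\times_{X_1^B}X(q)\longleftarrow X(qp)\xrightarrow{\ \id\ }X(qp),
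\]
with left leg induced by $Q(p,q)$. If $H:\cC\to\cC'$ preserves finite limits, then $\alpha_{HX}$ is the composite of $\alpha_X$ with $\Bispan(H)$.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{prop:lax}. For the description, take $S$ to be a singleton. When $n\le1$ we have $\Lambda^n=\Sigma^n$ and $\widehat F_\theta\simeq F_\theta$, which gives the values on objects and morphisms. When $\theta$ is the chain $(p,q)$, the comparison is the image of the cocartesian morphism over $\{0,2\}\subset[2]$. By the proof of Lemma \ref{lem:corefl}, it is $\iota$ applied to the map of spans $F_\theta[0;2]\to\widehat F_\theta[0;2]$, as claimed.

Postcomposition with $H$ takes $\beta_X$ to $\beta_{HX}$ and commutes with $\iota$. By \eqref{eq:hat} it preserves the coreflections $\eta_F$, and so it commutes with $R$.
\end{proof}

The only choices made were Kan extensions and an adjoint, each unique up to a contractible space. In this sense $\alpha_X$ is canonical. Taking $X$ to be the Yoneda embedding $\Delta[\bullet]$ recovers (\cite{Penney} Theorem 1).

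\begin{cor}
In the bispan category of the opposite of the category of levelwise finite simplicial sets, $\Delta[1]$ is a lax algebra with product $\Delta[1]\amalg\Delta[1]\to\Delta[2]\leftarrow\Delta[1]$.
\end{cor}

\begin{remark}
In \cite{Penney} the general case is deduced from this one, using that the right Kan extension of $X$ to levelwise finite simplicial sets preserves finite limits. That property can fail. The pushout of $\Delta[0]\leftarrow\Delta[0]\amalg\Delta[0]\to\Delta[0]$ is $\Delta[0]$, whereas $X_0\to X_0\times_{X_0\times X_0}X_0$ is not invertible when $X_0$ is the circle. We only extend $X$ to disjoint unions of simplices, so the issue does not arise. The last claim of Theorem \ref{thm:lax} shows that every $\alpha_X$ is nevertheless inherited from one example, which lives in the free $\infty$-category with finite limits on $\Delta^\op$.
\end{remark}

\subsection{Associativity as a pullback condition}\label{sec:assoc}

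\begin{defn}[\cite{DK}]
The simplicial object $X$ is \emph{$2$-Segal} if, for all $0\le i\le j\le n$, the square
\begin{equation}\label{eq:segal}
 \vcenter{\xymatrix@R=1.2pc{X_n\ar[r]\ar[d] & X_{\{0,\dots,i,j,\dots,n\}}\ar[d]\\ X_{\{i,\dots,j\}}\ar[r] & X_{\{i,j\}}}}
\end{equation}
is a pullback. When $i=j$ the repeated vertex is counted twice, so that the horizontal maps are the degeneracies $s_i:X_n\to X_{n+1}$ and $s_0:X_0\to X_1$. These are the unitality squares.
\end{defn}

\begin{remark}
Among the squares with $i<j$, one may require only the \emph{outer} ones, with $i=0$ or $j=n$, as in \cite{Penney}. Indeed, let $0<i<j<n$. The outer squares for the edge $\{0,j\}$ in $[n]$ and in $\{0,\dots,i,j,\dots,n\}$ give, by cancellation,
\[
 X_n\simeq X_{\{0,\dots,i,j,\dots,n\}}\times_{X_{\{0,\dots,i,j\}}}X_{\{0,\dots,j\}} .
\]
Pasting with the outer square for $\{i,j\}$ in $[j]$ gives \eqref{eq:segal}.
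\end{remark}

\begin{thm}\label{thm:assoc}
The lax algebra $\alpha_X$ is an algebra if and only if $X$ is $2$-Segal.
\end{thm}

\begin{proof}
By Proposition \ref{prop:lax}, $\alpha_X$ is an algebra if and only if every $F_\theta$ satisfies \eqref{eq:squares}. Evaluated at $U\subset S$, that condition says that $Q(p,q)$ is a pullback for the pair $\theta(U,i)\to\theta(U,k)\to\theta(U,j)$. Every composable pair in $\Alg$ arises in this way, so Lemma \ref{lem:segal} below completes the proof.
\end{proof}

\begin{lem}\label{lem:segal}
The squares $Q(p,q)$ are all pullbacks if and only if $X$ is $2$-Segal.
\end{lem}

\begin{proof}
Call $p:A\to B$ \emph{elementary} if, for some $b\in B$, all fibres other than $p^{-1}(b)$ are singletons. Suppose that $p$ is elementary and that $q$ maps $B$ to a point. Put $n=|A|$, $i=|q_{<b}|$ and $j=i+|p^{-1}(b)|$. Projecting to the factors indexed by $b$ gives a diagram
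\[
 \xymatrix@R=1.2pc{X(qp)\ar[r]\ar[d] & X(q)\ar[d]\\ X(p)\ar[r]\ar[d] & X_1^B\ar[d]\\ X_{j-i}\ar[r] & X_1 .}
\]
The lower square is a pullback, since $X(p)\to X_1^B$ is the product of $X_{j-i}\to X_1$ with the identity of $X_1^{B\setminus\{b\}}$. By \eqref{eq:cutmaps}, the outer rectangle is \eqref{eq:segal}. Thus $Q(p,q)$ is a pullback if and only if \eqref{eq:segal} is. Every triple $0\le i\le j\le n$ occurs, which proves the ``only if'' direction.

Now let $X$ be $2$-Segal, and call $p$ \emph{good} if $Q(p,q)$ is a pullback for every $q:B\to C$. The square $Q(p,q)$ is the product, over $c\in C$, of the squares for the pairs $(qp)^{-1}(c)\to q^{-1}(c)\to\{c\}$. If $p$ is elementary, then the factor at $c=q(b)$ is a pullback by the previous paragraph, and the other factors have invertible horizontal maps. So elementary morphisms are good, and so are identities.

Every morphism of $\Alg$ is a composite of elementary ones, obtained by collapsing its fibres one at a time. It remains to see that a composite of good morphisms $p:A\to B$ and $p':B\to B'$ is good. For $q:B'\to C$, Lemma \ref{lem:cut} gives a diagram
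\[
 \xymatrix@R=1.2pc{
 X(qp'p)\ar[r]\ar[d] & X(qp')\ar[r]\ar[d] & X(q)\ar[d]\\
 X(p'p)\ar[r]\ar[d] & X(p')\ar[r]\ar[d] & X(\id_{B'})\\
 X(p)\ar[r] & X(\id_B). &}
\]
The lower square is $Q(p,p')$ and the left rectangle is $Q(p,qp')$. Both are pullbacks, and hence so is the upper left square. The upper right square is the pullback $Q(p',q)$. The top rectangle, which is $Q(p'p,q)$, is therefore a pullback.
\end{proof}

Theorems \ref{thm:lax} and \ref{thm:assoc} together prove Theorem \ref{thm:intro}.

\end{document}
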